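\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The knot cluster and Alexander's matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazier-Matte and Schiffler proved that the cluster algebra of a prime link diagram has a cluster in which every variable specializes to the Alexander polynomial, and that a cluster automorphism exchanges this \emph{knot cluster} with the initial one. We give a short proof by linear algebra. Up to monomials, the variables of the knot cluster are maximal minors of Alexander's matrix with generic entries. These minors define a dual matrix of the same shape, and the theorem follows because the duality commutes with two local moves on the diagram.

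We also recover the $F$-polynomials of the knot cluster, and we show by an example that the diagram, and not only the link, has to be prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{cluster algebras} of Fomin and Zelevinsky \cite{FZ1} are commutative rings whose generators, the cluster variables, arise from an initial seed by repeated mutation and come grouped in clusters. The \emph{Alexander polynomial} $\Delta(t)$ is an invariant of oriented links, defined up to a signed power of $t$. Alexander \cite{Al} obtained it as a maximal minor of a matrix with a row for each crossing point and a column for each region of a diagram.

In \cite{BMS1,BMS2}, Bazier-Matte and Schiffler attached a cluster algebra to a link diagram and found in it a whole cluster of variables that specialize to $\Delta$. In this article we give a simpler proof of their theorem, starting from Alexander's matrix.

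\subsection{Statement of the main result}
Let $K$ be a connected oriented link diagram on the sphere with $n\ge2$ crossing points. It has $2n$ segments and $n+2$ regions. We call $K$ \emph{prime} if no simple closed curve that crosses $K$ exactly twice has crossing points on both sides. Every prime link has a prime diagram, for instance one with the fewest crossing points. This is the sense in which primeness is used in \cite{BMS2}; see the proof of Proposition 5.1 there. Example~\ref{ex nonprime} shows that the theorem below is false if only the link is assumed to be prime.

Each crossing point has four \emph{corners}. We view the corner that runs clockwise from segment $i$ to segment $j$ as an arrow $\alpha\colon i\to j$. Cancelling the 2-cycles gives a quiver $Q$ whose vertices are the segments. Let $\cala(K)$ be the cluster algebra with principal coefficients and initial seed $(\xx,\yy,Q)$. The \emph{Alexander specialization} sets all $x_j=1$ and
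\begin{equation}\label{eq spec}
y_j=\begin{cases}
-t&\text{if $j$ begins as an understrand and ends as an overstrand,}\\
-t^{-1}&\text{if $j$ begins as an overstrand and ends as an understrand,}\\
-1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 1.3]{BMS2}}]\label{thm main}
If $K$ is prime, there are a seed $(\xx',\yy',Q')$ of $\cala(K)$ and a permutation $\sigma$ of the segments, with $\sigma^2=1$, such that the following hold.
\begin{itemize}
\item[(a)] The Alexander specialization sends each $x'_j$ to the Alexander polynomial of $K$.
\item[(b)] $\sigma$ is an isomorphism of quivers $Q\to (Q')^{\op}$.
\item[(c)] With trivial coefficients, $x_j\mapsto x'_{\sigma(j)}$ defines a cluster automorphism $\phi_\sigma$, and $\phi_\sigma^2=1$.
\end{itemize}
\end{thm}

\subsection{Interpretation as minors and as representations}
Give each corner $\alpha$ a nonzero weight $a_\alpha$. Let $A$ be the $n\times(n+2)$ matrix whose entry in row $c$ and column $R$ is the weight of the corner of the region $R$ at the crossing point $c$, or $0$ if there is no such corner. Let $A_{RR'}$ be $A$ without the columns $R$ and $R'$. If these are the two regions along the segment $j$, we write $A_j$. Finally, put
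\begin{equation}\label{eq Y}
Y_j(a)=-\prod_{\alpha\text{ ends at }j}a_\alpha\Big/\prod_{\alpha\text{ starts at }j}a_\alpha ,
\qquad \YY(a)=\big(Y_j(a)\big)_j .
\end{equation}
Let $F'_j$ be the $F$-polynomial of the variable $x_j'$ in Theorem~\ref{thm main}, obtained by setting all $x_i=1$.

\begin{thm}\label{thm minors}
Let the $a_\alpha$ be independent variables. Then $F'_{\sigma(j)}(\YY(a))$ equals $\det A_j$ up to a sign and a Laurent monomial in the $a_\alpha$.
\end{thm}

From this we also recover the description of the knot cluster by the representations $T(j)$ of $Q$ constructed in \cite{BMS1}. It plays no role in the proof of Theorem~\ref{thm main}.

\begin{thm}[{\cite[Theorem 1.5]{BMS2}}]\label{thm modules}
$F'_{\sigma(j)}$ is the $F$-polynomial of $T(j)$.
\end{thm}

\subsection{About the proofs}
As in \cite{BMS2}, we reduce $K$ to the Hopf link by two local moves, translate the moves into mutations, and then retrace our steps. The difference is in what the induction carries. The kernel of $A$ places a vector of the plane in each region, and the minors $\det A_j$ become $2\times2$ determinants. They define \emph{dual weights}, by the one-line formula \eqref{eq dual}, and the dual weights describe the entire final seed, including its quiver. Each step of the induction is then an identity between small determinants.

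This replaces the analysis of the lattices of Kauffman states, the computations of $g$-vectors and $c$-vectors, sign coherence, tropical duality, the symmetry $\dim T(i)_j=\dim T(j)_i$, and the admissibility condition on sequences of moves, all of which enter the proof in \cite{BMS2}. Apart from linear algebra and plane topology, our proof of Theorem~\ref{thm main} uses Alexander's definition of $\Delta$ and the general formulas from \cite{FZ4} recalled in section~\ref{sect cluster}.

\subsection{Relation to other work}
\subsubsection{The knot cluster}
The plan of the induction and the permutation $\sigma$ are due to Bazier-Matte and Schiffler \cite{BMS2}. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} showed independently, with dimers, that the Kauffman state polynomial of each segment is an $F$-polynomial. The lattice theorem of \cite{BMS1} was extended to other planar graphs in \cite{CFLM}. We know of no proof of Theorem~\ref{thm main} other than the one in \cite{BMS2}.

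\subsubsection{Borrowed tools}
The terms of $\det A_j$ are Kauffman's states \cite{Ka}, or dimers as in \cite{CDR}. Weights of the form $1/(x_ix_j)$ go back to Speyer \cite{Sp}, and the twist of Muller and Speyer \cite{MS} is an analogous construction for graphs in a disc. The vectors in the regions form a vector-relation configuration \cite{AGPR}. Goncharov and Kenyon \cite[Lemma 5.11]{GK} wrote the triangle move as four mutations. The vectors $z_k$ in section~\ref{sect triangle} are the momentum twistors of Hodges \cite{Ho}. Lemma~\ref{lem freeze} is folklore, Lemma~\ref{lem nonzero} combines arguments of Kasteleyn \cite{Kas} and Temperley (see \cite{KPW}), and Lemma~\ref{lem Steinitz} is Steinitz's (see \cite[Section 13.1]{Gr}). We include their proofs. The dual weights and their compatibility with the moves appear to be new.

\subsection{Organization of the article}
Section~\ref{sect prelim} fixes conventions, and section~\ref{sect weights} defines the dual weights. Theorems~\ref{thm main} and \ref{thm minors} are proved in section~\ref{sect proof}, with Steinitz's lemma postponed to section~\ref{sect bigons}. Section~\ref{sect complements} contains the proof of Theorem~\ref{thm modules} and the example on primeness.

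\begin{example}
For the trefoil, label the segments as in Figure~\ref{fig bigon}, with $3,4,5,6$ meeting at the third crossing point. Then $Q$ consists of the cycles $1\to5\to4\to1$ and $2\to3\to6\to2$. We mutate at $1,2,3,4,6,5,1,2$, and $\sigma=(1\,2)(3\,5)(4\,6)$. The three terms of $F'_1=1+y_4+y_4y_5$ correspond to the three terms of $\det A_2$. Since $y_4$ and $y_5$ both specialize to $-t$, or both to $-t^{-1}$, we get $\Delta=1-t+t^2$ up to a power of $t$.
\end{example}

\section{Preliminaries}\label{sect prelim}
\subsection{Knot theory}\label{sect knots}
At each crossing point, give the weights $t,-t$ to the two corners on the left of the understrand and $1,-1$ to the other two, with signs alternating around the crossing point. For these weights, $\det A_j$ is the Alexander polynomial, for every $j$ \cite{Al,Ka}.

Everything else depends only on the 4-valent graph underlying $K$. In this graph, primeness says that every nonempty proper set of crossing points is joined to its complement by at least four segments. In particular, no segment is a loop. We use two moves. A \emph{bigon reduction} contracts a two-sided region to a crossing point (Figure~\ref{fig bigon}). A \emph{triangle move}, called an RD3 move in \cite{BMS2}, slides one side of a three-sided region over the opposite crossing point (Figure~\ref{fig triangle}).

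\begin{lemma}\label{lem prime}
Let $K$ be prime.
\begin{itemize}
\item[(a)] The four corners at a crossing point lie in four different regions.
\item[(b)] Let $C$ be a bigon and $n\ge3$, or let $C$ be a triangular region and $K$ have no bigon. Then the sides of $C$ are the only segments with both ends on $C$, and the move at $C$ yields a prime diagram.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Adjacent corners have different checkerboard colors. If opposite corners at $c$ lay in one region, some closed curve would meet $K$ only at $c$. The crossing points on one side of it would be joined to the others by at most two segments.

(b) A third segment between the vertices of a bigon would leave only two segments joining them to the rest. Contracting the bigon creates no new cuts, so the result is prime.

Now let $K$ have no bigon. Then no two segments have the same endpoints. Indeed, they would form a closed curve, one side of which receives at most two segment ends. That side would contain no crossing point, and so it would contain a bigon. This proves the first claim. Suppose that, after the move, at most two segments leave a nonempty proper set $S$ of crossing points. If $S$ contains all or none of the vertices of the new triangle, we get the same cut in $K$. Otherwise we may assume that it contains exactly one, $c$. Then only the two sides of the triangle at $c$ leave $S$, so $S\setminus\{c\}$ is nonempty and is left only by the other two segments at $c$. This again contradicts the primeness of $K$.
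\end{proof}

\subsection{Cluster algebras}\label{sect cluster}
Let $\PP$ be a tropical semifield and $\calf=\mathbb{Q}\PP(x_1,\dots,x_N)$. We call the elements of $\pm\PP$ \emph{units}, and we write $f\doteq g$ if $f$ is a unit times $g$. For a seed $(\xx,\yy,Q)$ over $\PP$, let $b_{ij}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$, and let
\[Y_j=y_j\prod_i x_i^{b_{ij}} .\]
This is the element $\hat y_j$ of \cite{FZ4}, with the convention of \cite[Theorem 2.6]{BMS2}. The opposite convention for $b_{ij}$ inverts the variables in each $F$-polynomial, up to a monomial \cite[Proposition 5.3]{FZ4}. Since $\Delta(t^{-1})$ and $\Delta(t)$ agree up to a signed power of $t$, it gives the same Theorem~\ref{thm main}.

The mutation at $k$ replaces $x_k$ by $\tilde x_k$, inverts $Y_k$, and replaces every other $Y_j$ by $\tilde Y_j$, where
\begin{equation}\label{eq mutation}
x_k\tilde x_k\doteq(1+Y_k)\prod_{b_{ik}<0}x_i^{-b_{ik}},\qquad
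\tilde Y_j=\begin{cases}Y_j(1+Y_k)^{b_{jk}}&\text{if }b_{jk}\ge0,\\ Y_j(1+Y_k^{-1})^{b_{jk}}&\text{if }b_{jk}\le0;\end{cases}
\end{equation}
see \cite[Proposition 3.9]{FZ4}. The separation formula \cite[Corollary 6.3]{FZ4} says that, over any $\PP$, a cluster variable with $F$-polynomial $F$ is the product of $F(Y_1,\dots,Y_N)$, a Laurent monomial in $\xx$, and a unit.

We record a seed as the pair $\Sigma=(\xx,\YY)$, \emph{with each $x_j$ taken up to units}. The pair determines the quiver, because the $x_j$ are algebraically independent, and so it determines all mutated pairs by \eqref{eq mutation}. Mutation commutes with passing to the opposite seed $\Sigma^{\op}=(\xx,\YY^{-1})$. For a permutation $\sigma$, the seed $\sigma\Sigma$ has $x_j$ and $Y_j$ in position $\sigma(j)$. For a sequence $\mu$ of vertices, $\mu\Sigma$ is the result of mutating at them in order, $\overleftarrow\mu$ is the reversed sequence, and $\mu^\sigma$ is the sequence with $\sigma$ applied to each entry.

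\begin{lemma}\label{lem freeze}
Let $(\xx',\YY')$ be obtained from $(\xx,\YY)$ by mutations at vertices other than $f$. Regard the elements of $\calf$ as rational functions of $x_f$.
\begin{itemize}
\item[(a)] The $x'_j$ with $j\ne f$ have finite values at $x_f=0$, and these values are algebraically independent over $\mathbb{Q}\PP$.
\item[(b)] The value of $Y'_f$ at $x_f=0$ is $Y_f$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements hold for the empty sequence. Assume them for some seed, and mutate it at $k\ne f$. Up to a unit, the exchange relation expresses $x_k\tilde x_k$ as a sum of two monomials in the other variables, with coefficients in $\PP$, and $x_f$ divides at most one of them. So the value of $\tilde x_k$ is a nonzero polynomial in the other values divided by the value of $x_k$, and (a) persists. If $b_{fk}>0$, then $Y_k$ vanishes at $x_f=0$, and if $b_{fk}<0$, then $Y_k^{-1}$ does. So (b) persists by \eqref{eq mutation}.
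\end{proof}

\section{Weightings and their duals}\label{sect weights}
Let $K$ be prime. The \emph{ratio} of a segment $j$ at one of its endpoints is the weight of the corner there that ends at $j$, divided by the weight of the corner that starts at $j$. Thus $Y_j(a)$ is minus the product of the two ratios of $j$. It does not change when a row or a column of $A$ is rescaled.

\begin{definition}
Let $\Sigma=(\xx,\YY)$ be a seed whose vertices are the segments of $K$. A \emph{weighting} of $\Sigma$ is a family of weights $a_\alpha\in\calf$ such that
\[\YY(a)=\YY\qquad\text{and}\qquad a_\alpha\doteq\frac1{x_ix_j}\quad\text{for every corner }\alpha\colon i\to j .\]
\end{definition}

By \eqref{eq Y}, a seed that has a weighting has the quiver $Q$.

\begin{lemma}\label{lem nonzero}
For a weighting, $\det A_j\ne0$ for all $j$. This remains true if the weights of two opposite corners at one crossing point are replaced by $0$.
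\end{lemma}

\begin{proof}
Let $\Gamma$ be the bipartite graph whose vertices are the crossing points and the regions, and whose edges are the corners. It has one quadrilateral face for each segment. The terms of $\det A_j$ correspond to the perfect matchings of $\Gamma$ without the two regions along $j$.

Two matchings differ along disjoint cycles. Such a cycle, of length $2\ell$, bounds a disc that does not contain the face $j$. The vertices inside are matched among themselves, so their number is even, and by Euler's formula the number of faces inside is congruent to $\ell-1$ modulo $2$. Switching along the cycle multiplies a term by $(-1)^{\ell-1}$ times the alternating product of the weights on the cycle. This is the product of the $Y_k$ over the faces inside, or its inverse. As the $Y_k$ are Laurent monomials in $\xx$ with coefficients in $\PP$, the terms cannot cancel.

It remains to find a matching that avoids two given opposite corners at $c$. Color the regions as a checkerboard, with these corners black. The black regions and the crossing points are the vertices and edges of a plane graph, whose dual has the white regions as vertices. By Lemma~\ref{lem prime}(a), the edge $c$ is not a loop of the dual, so it is not a bridge of the black graph. Choose a black spanning tree without $c$. The other crossing points form a white spanning tree. Root the two trees at the regions along $j$, and match each crossing point with its endpoint farther from the root.
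\end{proof}

So $A$ has rank $n$. Write a basis of its kernel as the columns of an $(n+2)\times2$ matrix. The rows of this matrix are vectors $v_R\in\calf^2$, one for each region, and every row of $A$ is a linear relation among four of them. Up to signs, the maximal minors of a matrix are proportional to the complementary minors of its kernel. We may therefore \emph{normalize} the vectors so that
\begin{equation}\label{eq normal}
\det(v_R,v_{R'})\doteq x_1\cdots x_{2n}\det A_{RR'}\qquad\text{for all }R\ne R'.
\end{equation}

\begin{definition}
Fix a checkerboard coloring. For a segment $j$ between the black region $R$ and the white region $R'$, put $p_j=\det(v_R,v_{R'})$ and $u_j=p_j/x_j$. The \emph{dual weight} of a corner $\alpha\colon i\to j$ with opposite corner $\alpha^\perp$ is
\begin{equation}\label{eq dual}
a^*_\alpha=\frac{a_{\alpha^\perp}}{p_i\,p_j}.
\end{equation}
We put $\Sigma^*=(\uu,\YY(a^*))$.
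\end{definition}

A different basis or coloring multiplies all $p_j$ by one unit and leaves $\Sigma^*$ unchanged. So does rescaling a row of $A$ by a unit. Up to units and rescaling of rows, we have $a_\alpha^*=1/(u_iu_j)$. Therefore
\begin{equation}\label{eq dual quiver}
Y_j(a^*)\doteq\prod_i u_i^{b_{ij}},
\end{equation}
where the $b_{ij}$ are those of $Q$. Theorems~\ref{thm main} and \ref{thm minors} will follow from the next statement.

\begin{prop}\label{prop key}
For every prime diagram $K$, there are a sequence $\mu$ of segments and an involution $\sigma$ with $\mu^\sigma=\overleftarrow\mu$, such that
\[\mu\Sigma=\sigma(\Sigma^*)^{\op}\]
for every seed $\Sigma$, over any $\PP$, and every weighting of $\Sigma$.
\end{prop}

\section{Proof of the main theorem}\label{sect proof}
By Lemma~\ref{lem Steinitz}, a prime diagram without bigons acquires one after some triangle moves. We prove Proposition~\ref{prop key} by induction on $n$ and, for fixed $n$, on the number of triangle moves needed. A bar marks the objects that belong to the diagram $\bar K$ obtained after one move. This diagram is prime by Lemma~\ref{lem prime}.

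\subsection{The Hopf link}
If $n=2$, four segments join two crossing points $c$ and $d$, and $Q$ has no arrows. Number the regions by $k\in\mathbb{Z}/4$, clockwise around $c$, and let segment $k$ separate the regions $k$ and $k+1$. The rows of $A$ have entries $c_k\doteq d_k\doteq1/(x_{k-1}x_k)$, and $Y_k=-c_kd_{k+1}/(c_{k+1}d_k)$. Hence
\[u_k\doteq x_{k+1}x_{k+2}x_{k+3}\,(c_{k+2}d_{k+3}-c_{k+3}d_{k+2})\doteq\frac{1+Y_{k+2}}{x_{k+2}} .\]
Also $c_k^*/d_k^*=c_{k+2}/d_{k+2}$, so $Y_k(a^*)=Y_{k+2}$. The proposition holds with $\mu=(1,2,4,3)$ and $\sigma=(1\,3)(2\,4)$.

\subsection{Proof in the case where $K$ has no bigon}\label{sect triangle}
Let $\bar K$ be obtained by the next triangle move, at a region $C$. We keep the name $C$ for the new triangle. Number the surrounding regions clockwise by $k\in\mathbb{Z}/6$, as in Figure~\ref{fig triangle}. Some of them may coincide; their columns are then to be added in what follows. Call a vertex of $C$ the \emph{crossing point $k$} if the region $k$ is opposite to $C$ there. These are $2,4,6$ in $K$ and $1,3,5$ in $\bar K$.

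\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s/\r in {0/90,5.5/30}{
 \begin{scope}[xshift=\s cm]
  \coordinate (P) at (\r:0.8);
  \coordinate (Q) at ({\r+120}:0.8);
  \coordinate (R) at ({\r+240}:0.8);
  \draw[thick] ($(P)!-0.55!(Q)$)--($(P)!1.55!(Q)$);
  \draw[thick] ($(Q)!-0.55!(R)$)--($(Q)!1.55!(R)$);
  \draw[thick] ($(R)!-0.55!(P)$)--($(R)!1.55!(P)$);
  \node at (0,0) {$C$};
  \foreach \k in {1,...,6}{\node at ({210-60*\k}:1.35) {$\k$};}
 \end{scope}}
\draw[->] (2.3,0)--(3.2,0);
\end{tikzpicture}
\caption{The triangle move from $K$ (left) to $\bar K$ (right), with the regions labeled.}
\label{fig triangle}
\end{figure}

Write $(k,k+1)$ for the segment between the regions $k$ and $k+1$, and $(k,k+2)$ for the segment that joins the crossing points $k$ and $k+2$. By Lemma~\ref{lem prime}, this gives nine distinct segments in each diagram. Their names are the sides and diagonals of a triangulated hexagon with vertices $1,\dots,6$. The four flips
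\[62\mapsto14,\qquad 24\mapsto13,\qquad 46\mapsto51,\qquad 14\mapsto35\]
turn the triangulation of $K$ into that of $\bar K$. We let each new diagonal take over the vertex of the quiver from the diagonal it replaces, and we let $\nu$ be the resulting sequence of four vertices.

Take vectors $\lambda_1,\dots,\lambda_6\in\calf^2$ and units $\kappa_1,\dots,\kappa_6$, and write $\br{ij}=\det(\lambda_i,\lambda_j)$. We say that $(\xx,a)$ has \emph{standard form} for $\lambda$ and $\kappa$ if $x_{ij}\doteq\br{ij}$ for the nine segments and if, at each crossing point $k$ of the triangle, the weights of the regions $k-1,k,k+1,C$ are proportional to
\begin{equation}\label{eq standard}
\frac{\kappa_{k-1}}{\br{k-2,k}\br{k-1,k}},\quad
\frac{\kappa_{k}}{\br{k-1,k}\br{k,k+1}},\quad
\frac{\kappa_{k+1}}{\br{k,k+1}\br{k,k+2}},\quad
\frac{-1}{\br{k,k+2}\br{k-2,k}} .
\end{equation}

\begin{lemma}\label{lem hexagon}
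Suppose that $(\xx,a)$ on $K$ and $(\bar\xx,\bar a)$ on $\bar K$ agree away from the triangle and have standard form for the same $\lambda$ and $\kappa$. If one of $(\xx,\YY(a))$ and $(\bar\xx,\YY(\bar a))$ is a seed, then so is the other, and $\nu$ takes the first to the second.
\end{lemma}

\begin{proof}
In a triangle $(i,j,k)$ of a triangulation, listed clockwise, give the side $ij$ the \emph{value} $\br{ik}/\br{jk}$. Two facts can be read from \eqref{eq standard}, in both diagrams. First, for the diagonal $ik$ of a clockwise quadrilateral $(i,j,k,l)$, we have
\[Y_{ik}=\frac{\br{il}\br{jk}}{\br{ij}\br{kl}},\]
which is minus the product of its two values. Second, the ratio of $(k,k+1)$ at its end on $C$ is its value times $\kappa_k\br{k+1,k+2}/(\kappa_{k+1}\br{k-1,k})$. Its other end is not on $C$. So $Y_{k,k+1}$ is its value times a factor that is the same for $K$ and $\bar K$.

These formulas attach a pair $(\xx,\YY)$ to every triangulation of the hexagon, and it suffices to show that a flip acts on a seed of this form as a mutation. The Pl\"ucker relation gives $1+Y_{ik}=\br{ik}\br{jl}/(\br{ij}\br{kl})$, so the mutation at $ik$ replaces $\br{ik}$ by $\br{jl}$. The flip inverts $Y_{ik}$, multiplies the values of $jk$ and $li$ by $1+Y_{ik}$, and divides those of $ij$ and $kl$ by $1+Y_{ik}^{-1}$. This is \eqref{eq mutation}.
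\end{proof}

Now let $a$ be a weighting of $\Sigma$. We apply the lemma first to $a$ and then to $a^*$.

\smallskip
\emph{Step 1: the weighting of $\nu\Sigma$.}
The nine brackets of a triangulation can be given arbitrary nonzero values. Take $\br{ij}=x_{ij}$, and then multiply $\br{23},\br{45},\br{61}$ by units so that the rows \eqref{eq standard} give the correct $Y_{24},Y_{46},Y_{62}$. Divide the twelve weights at the triangle by the entries \eqref{eq standard} with all $\kappa_k=1$. The quotients are units, and their alternating product around each of the three faces of $\Gamma$ at $C$ is $1$. So each quotient is a unit depending on the crossing point times a unit depending on the label of the region. After rescaling three rows by units, the weights are therefore equal to \eqref{eq standard}, for suitable $\kappa_k$.

The nine brackets are algebraically independent, so no bracket vanishes. Define $\bar\xx$ by $\bar x_{ij}=\br{ij}$ on the new diagonals, and define $\bar a$ by \eqref{eq standard} at the crossing points $1,3,5$. Change nothing else. By Lemma~\ref{lem hexagon}, $\bar a$ is a weighting of $\bar\Sigma=\nu\Sigma$.

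\smallskip
\emph{Step 2: the vectors.}
Given $m_1,\dots,m_6\in\calf^2$, put $z_k=(\lambda_k,m_k)\in\calf^4$ and define $w_{ijk}\in\calf^2$ by
\[\br{ij}z_k+\br{jk}z_i+\br{ki}z_j=(0,w_{ijk}).\]
It is alternating in $i,j,k$. Modulo $z_k$, the vector $(0,w_{kij})/(\br{ki}\br{kj})$ equals $z_j/\br{kj}-z_i/\br{ki}$. Sum this over the consecutive pairs $i,j$ in the cycle $k-2,k-1,k+1,k+2,k-2$. The sum is a multiple of $z_k$ whose first component vanishes, so it is zero. This says that the vectors
\begin{equation}\label{eq param}
v_k=\kappa_k^{-1}\,w_{k-1,k,k+1},\qquad v_C=\begin{cases}w_{246}&\text{in }K,\\ w_{135}&\text{in }\bar K,\end{cases}
\end{equation}
satisfy the three relations with coefficients \eqref{eq standard}, in either diagram.

Conversely, every solution of the three relations has this form. In $K$, set $m_2=m_4=0$, choose $m_6$ to match $v_C$, and choose $m_1,m_3,m_5$ to match $v_1,v_3,v_5$. The relations then force $v_2,v_4,v_6$ to match. The same works in $\bar K$. So the normalized vectors of $a$ have the form \eqref{eq param}, and replacing $w_{246}$ by $w_{135}$ gives vectors for $\bar a$.

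We check that these are normalized. The two triples of relations have the same solutions once $v_C$ is forgotten. Row operations thus turn each triple into one row that involves $C$ and two rows, the same for $K$ and $\bar K$, that do not. Hence the maximal minors of $A$ and $\bar A$ that use the column $C$ differ by a common factor. It can be read from the $3\times3$ minors of the two triples in the columns $2,3,C$. These minors are triangular and equal, up to units,
\[\frac1{\br{12}\br{23}\br{34}\cdot\br{24}\br{46}\br{62}}\qquad\text{and}\qquad\frac1{\br{12}\br{23}\br{34}\cdot\br{13}\br{35}\br{51}} .\]
So the right side of \eqref{eq normal} does not change, for $R,R'\ne C$. In particular, $p_j$ and $u_j$ are the same in both diagrams, except on the sides of $C$.

\smallskip
\emph{Step 3: the dual weights.}
Write $[ijkl]=\det(z_i,z_j,z_k,z_l)$. Computing the determinant of $z_i,z_j,(0,w_{ijk}),(0,w_{ijl})$ in two ways gives
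\[\det(w_{ijk},w_{ijl})=\br{ij}\,[ijkl].\]
Since the $p_j$ are nonzero, the matrix $(z_1,\dots,z_6)$ has rank $4$. Its kernel provides vectors $\lambda_1^*,\dots,\lambda_6^*\in\calf^2$, which we index so that their brackets satisfy
\[[k_1k_2k_3k_4]=\operatorname{sgn}(k_1,\dots,k_6)\,\br{k_5+3,k_6+3}^*\]
for every permutation $(k_1,\dots,k_6)$ of $(1,\dots,6)$. Then \eqref{eq param} gives
\begin{align*}
\kappa_k\kappa_{k+1}\det(v_k,v_{k+1})&=\br{k,k+1}\,[k-1,k,k+1,k+2]=(-1)^k\br{k,k+1}\br{k,k+1}^*,\\
\kappa_{k+1}\det(v_{k+1},v_C)&=\br{k,k+2}\,[k,k+1,k+2,k+4]=(-1)^k\br{k,k+2}\br{k,k+2}^*,
\end{align*}
where in the second line $k$ is even for $K$ and odd for $\bar K$. Color the even regions black. Then, in both diagrams,
\[p_{k,k+1}=\frac{\br{k,k+1}\br{k,k+1}^*}{\kappa_k\kappa_{k+1}},\qquad p_{k,k+2}=-\frac{\br{k,k+2}\br{k,k+2}^*}{\kappa_{k+1}} .\]
Thus $u_{ij}\doteq\br{ij}^*$. Substitute these expressions and \eqref{eq standard} in \eqref{eq dual}. At the crossing point $k$, the result is the row \eqref{eq standard} with starred brackets, multiplied by
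\[-\frac{\kappa_{k-1}\kappa_k\kappa_{k+1}}{\br{k-2,k}\br{k-1,k}\br{k,k+1}\br{k,k+2}} .\]
So $(\uu,a^*)$ and $(\bar\uu,\bar a^*)$ have standard form for $\lambda^*$ and $\kappa$. By Step 2, they agree away from the triangle.

By induction, $\bar\mu\bar\Sigma=\bar\sigma(\bar\Sigma^*)^{\op}$, and in particular $\bar\Sigma^*$ is a seed. Lemma~\ref{lem hexagon} now gives $\nu\Sigma^*=\bar\Sigma^*$. The proposition follows with $\sigma=\bar\sigma$ and $\mu=(\nu,\bar\mu,\overleftarrow{\nu^\sigma})$.

\subsection{Proof in the case where $K$ has a bigon}
Let $n\ge3$, and label the bigon and its surroundings as in Figure~\ref{fig bigon}, with $N$ and $S$ black. The six segments are distinct by Lemma~\ref{lem prime}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-1.6,-0.78) parabola bend (0,0.5) (1.6,-0.78);
\draw[thick] (-1.6,0.78) parabola bend (0,-0.5) (1.6,0.78);
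\node at (0,0) {$C$}; \node at (0,1.25) {$N$}; \node at (0,-1.25) {$S$};
\node at (-1.9,0) {$W$}; \node at (1.9,0) {$E$};
\node at (-1,0.32) {$c$}; \node at (1,0.36) {$d$};
\node at (0,0.7) {\small$1$}; \node at (0,-0.7) {\small$2$};
\node at (-1.75,-0.95) {\small$3$}; \node at (-1.75,0.95) {\small$4$};
\node at (1.75,0.95) {\small$5$}; \node at (1.75,-0.95) {\small$6$};
\draw[->] (2.8,0)--(3.7,0);
\begin{scope}[xshift=5.7cm]
\draw[thick] (-0.8,-0.8)--(0.8,0.8); \draw[thick] (-0.8,0.8)--(0.8,-0.8);
\node at (0,0.33) {$e$};
\node at (0,1.1) {$N$}; \node at (0,-1.1) {$S$};
\node at (-1.1,0) {$W$}; \node at (1.1,0) {$E$};
\node at (-0.95,-0.95) {\small$3$}; \node at (-0.95,0.95) {\small$4$};
\node at (0.95,0.95) {\small$5$}; \node at (0.95,-0.95) {\small$6$};
\end{scope}
\end{tikzpicture}
\caption{The bigon reduction from $K$ (left) to $\bar K$ (right).}
\label{fig bigon}
\end{figure}

\emph{Step 1: the weighting of $\bar K$.}
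Rescale the row $d$ by a unit so that the two entries in the column $C$ are opposite. The relations at $c$ and $d$ are then
\begin{equation}\label{eq rows}
c_Wv_W+c_Nv_N+c_Sv_S+\gamma v_C=0,\qquad d_Ev_E+d_Nv_N+d_Sv_S-\gamma v_C=0,
\end{equation}
with $\gamma\doteq1/(x_1x_2)$. We have $Y_1=c_N/d_N\doteq x_5/x_4$ and $Y_2=d_S/c_S\doteq x_3/x_6$. Let $\Sigma_1$ be the seed obtained by mutating at $1$ and $2$, with new variables $\bar x_1\doteq(1+Y_1)x_4/x_1$ and $\bar x_2\doteq(1+Y_2)x_6/x_2$. Define $\bar a$ by giving $e$ the sum of the two rows:
\[e_W=c_W,\qquad e_E=d_E,\qquad e_N=c_N+d_N\doteq\frac{\bar x_1}{x_4x_5},\qquad e_S=c_S+d_S\doteq\frac{\bar x_2}{x_3x_6}.\]
Comparing the ratios at $c,d$ with those at $e$, we find that
\begin{equation}\label{eq sum}
\frac{Y_j(\bar a)}{Y_j(a)}=1+Y_2,\quad\frac1{1+Y_1^{-1}},\quad1+Y_1,\quad\frac1{1+Y_2^{-1}}\qquad\text{for }j=3,4,5,6,
\end{equation}
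as in \eqref{eq mutation}. Let $\bar\Sigma$ be the part of $\Sigma_1$ on the vertices $j\ge3$. It is a seed over the semifield $\bar\PP$ obtained from $\PP$ by adjoining $\bar x_1,\bar x_2$ as generators, and $\bar a$ is a weighting of it. We keep the symbol $\doteq$ for $\PP$.

Adding the row $c$ to the row $d$ and expanding along the column $C$ shows that $\det A_{RR'}=\pm\gamma\det\bar A_{RR'}$ for $R,R'\ne C$. So the $v_R$ with $R\ne C$ are normalized vectors for $\bar a$, and $p_j,u_j$ are unchanged for $j\ge3$. In the variables of $\Sigma_1$, these $p_j$ and $q=\det(v_N,v_S)$ are polynomials in $\bar x_1,\bar x_2$, by \eqref{eq normal}. By Lemma~\ref{lem nonzero}, the $p_j$ do not vanish at $\bar x_1=\bar x_2=0$.

\smallskip
\emph{Step 2: the dual weights.}
Apply $\det(v_N,\cdot)$ and $\det(v_S,\cdot)$ to \eqref{eq rows}:
\begin{equation}\label{eq four}
\begin{aligned}
c_Wp_4+c_Sq+\gamma p_1&=0,&\qquad d_Ep_5+d_Sq-\gamma p_1&=0,\\
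c_Wp_3-c_Nq+\gamma p_2&=0,&\qquad d_Ep_6-d_Nq-\gamma p_2&=0 .
\end{aligned}
\end{equation}
Eliminating $q$ from each line gives
\begin{equation}\label{eq exchange}
\gamma e_Sp_1=c_Sd_Ep_5-c_Wd_Sp_4,\qquad \gamma e_Np_2=c_Nd_Ep_6-c_Wd_Np_3 .
\end{equation}
Multiply the dual rows at $c$ and $d$ by $d_E$ and $-c_W$, respectively. They become
\[\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccccc}
&W&N&E&S&C\\\hline
c&\dfrac{\gamma d_E}{p_3p_4}&\dfrac{c_Sd_E}{p_1p_4}&0&\dfrac{c_Nd_E}{p_2p_3}&\dfrac{c_Wd_E}{p_1p_2}\\
d&0&-\dfrac{c_Wd_S}{p_1p_5}&\dfrac{\gamma c_W}{p_5p_6}&-\dfrac{c_Wd_N}{p_2p_6}&-\dfrac{c_Wd_E}{p_1p_2}
\end{array}\]
By \eqref{eq exchange}, their sum is $\gamma$ times the dual row of $\bar a$ at $e$. So $\bar a^*$ arises from $a^*$ just as $\bar a$ arises from $a$, and \eqref{eq sum} holds for the dual weights, with $Y_1,Y_2$ replaced by
\[Y_1^*=Y_1(a^*)=-\frac{c_Sd_Ep_5}{c_Wd_Sp_4}\doteq\frac{u_5}{u_4},\qquad
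Y_2^*=Y_2(a^*)=-\frac{c_Wd_Np_3}{c_Nd_Ep_6}\doteq\frac{u_3}{u_6}.\]
Moreover, \eqref{eq exchange} can be rewritten as
\begin{equation}\label{eq exchange2}
\bar x_2\,u_1\doteq(1+Y_1^*)\,u_4,\qquad \bar x_1\,u_2\doteq(1+Y_2^*)\,u_6 .
\end{equation}

\smallskip
\emph{Step 3: the seed $\Sigma_2=\bar\mu\Sigma_1$.}
Put $\sigma=(1\,2)\bar\sigma$. Let $j\ge3$. By induction, applied over $\bar\PP$, the seed $\Sigma_2$ has in position $\sigma(j)$ the element $Y_j(\bar a^*)^{-1}$ and a variable $\doteq\bar x_1^{r}\bar x_2^{s}u_j$ for some integers $r,s$. This variable is finite and nonzero at $\bar x_1=0$ and at $\bar x_2=0$, by Lemma~\ref{lem freeze}(a). So is $u_j$, by Step 1. Hence $r=s=0$.

In positions $1$ and $2$, the variables are still $\bar x_1$ and $\bar x_2$. We claim that the $Y$'s there are $Y_2^*$ and $Y_1^*$. Adding the two equations in each line of \eqref{eq four} gives
\[Y_2^*=Y_1^{-1}\Big(1-\frac{e_Nq}{e_Ep_6}\Big),\qquad Y_1^*=Y_2^{-1}\Big(1+\frac{e_Sq}{e_Wp_4}\Big).\]
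At $\bar x_1=0$, the weight $e_N$ vanishes, $q$ is finite, and $p_6$ is nonzero. So $Y_2^*$ takes the value $Y_1^{-1}$, which is the $Y$ of $\Sigma_1$ in position $1$. By Lemma~\ref{lem freeze}(b), the $Y$ of $\Sigma_2$ in position $1$ takes the same value. Both are units times Laurent monomials in the variables of $\Sigma_2$ other than $\bar x_1$, so they are equal by Lemma~\ref{lem freeze}(a). The same argument at $\bar x_2=0$ applies to position $2$.

Finally, mutate $\Sigma_2$ at $1$ and $2$. By \eqref{eq exchange2}, the new variables are $u_2$ and $u_1$, and the new $Y$'s in these positions are $1/Y_2^*$ and $1/Y_1^*$. By \eqref{eq mutation} and the dual form of \eqref{eq sum}, each $Y_j(\bar a^*)^{-1}$ becomes $Y_j(a^*)^{-1}$. The result is $\sigma(\Sigma^*)^{\op}$, so we may take $\mu=(1,2,\bar\mu,1,2)$.

In both cases, the identity $\mu^\sigma=\overleftarrow\mu$ is inherited from $\bar K$. This completes the proof of Proposition~\ref{prop key}. \qed

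\subsection{Proof of Theorems~\ref{thm main} and \ref{thm minors}}\label{sect end}
Let $(\xx',\yy',Q')$ be the seed of $\cala(K)$ reached by the sequence $\mu$ of Proposition~\ref{prop key}.

Let $\PP$ have one generator $g_\alpha$ for each corner, and put $a_\alpha=\pm g_\alpha/(x_ix_j)$ for $\alpha\colon i\to j$. We take the minus sign exactly when the segments $i$ and $j$ are both oriented into the crossing point. Each segment is adjacent to exactly one such corner, so $(\xx,\YY(a))$ is a seed with quiver $Q$, and $a$ is a weighting of it. By the proposition and the separation formula, $F'_{\sigma(j)}(\YY(a))$ equals $\det A_j$ up to a sign and a Laurent monomial in the $x_i$ and $g_\alpha$. Setting all $x_i=1$ proves Theorem~\ref{thm minors}.

(a) Substitute the weights of section~\ref{sect knots} in Theorem~\ref{thm minors}. The ratio of a segment is $-1$ where it is the overstrand, $-t$ where it begins as an understrand, and $-t^{-1}$ where it ends as an understrand. So the $Y_j(a)$ are the values \eqref{eq spec}. The minor becomes $\Delta$, and the monomial becomes a signed power of $t$.

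(b) The quiver $Q'$ does not depend on the coefficients. By the proposition and \eqref{eq dual quiver}, its matrix satisfies $b'_{\sigma(i)\sigma(j)}=-b_{ij}$.

(c) With trivial coefficients, reversing all arrows does not change the exchange relations. By (b), the field automorphism $\phi_\sigma$ therefore commutes with mutation: for every sequence $\rho$, it sends the $j$-th variable of $\rho\xx$ to the $\sigma(j)$-th variable of $\rho^\sigma\xx'$. So it is a cluster automorphism in the sense of \cite{ASS}. For $\rho=\mu$, we have $\mu^\sigma\xx'=\overleftarrow\mu\xx'=\xx$. Hence $\phi_\sigma(x'_j)=x_{\sigma(j)}$ and $\phi_\sigma^2=1$. \qed

\section{Creation of bigons}\label{sect bigons}
\begin{lemma}[Steinitz]\label{lem Steinitz}
A prime diagram without bigons can be turned into one with a bigon by triangle moves.
\end{lemma}

\begin{proof}
A \emph{strand} is a path in $K$ that goes straight through each crossing point. A \emph{polygon} is a closed disc, bounded by a simple closed curve in $K$, that contains exactly one of the four corners at each point where the curve turns. These points are its vertices. A \emph{lens} is a polygon with at most two vertices. Following a strand until it first meets itself yields a lens. Let $D$ be a lens with the fewest regions. It is not a single region, since $K$ has no monogons or bigons.

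Let $P\subseteq D$ be a polygon. Follow a strand that enters $P$ until it reaches the boundary again, and call this piece a \emph{chord}. A chord does not meet itself, since its first loop would bound a smaller lens. So it cuts $P$ into two polygons, and each has at least three vertices by minimality. In particular, a chord joins two different sides. As $K$ is connected, a polygon without chords is a region. Hence $D$ has two sides $s,s'$, and its chords join $s$ to $s'$.

Call a polygon in $D$ with three vertices \emph{thin} if one side, its base, lies in $s$, and another side is a single segment. The chord that starts on $s'$ next to a vertex of $D$ cuts off a thin polygon. Let $T$ be a thin polygon with the fewest regions. If its third side were not a single segment, the chord of $T$ that starts on this side next to the base would have to end on the base. It would cut off a smaller thin polygon. So two sides of $T$ are single segments. Then $T$ has no chord, and it is a triangular region.

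Perform the triangle move at $T$. If $T$ contains a vertex of $D$, the move slides a chord out of $D$ over this vertex. Otherwise it slides $s$ over a crossing point in the interior of $D$. Either way, the remaining regions of $D$ form a smaller lens in the new diagram, which is prime by Lemma~\ref{lem prime}. So the process ends with a bigon.
\end{proof}

\section{Complements}\label{sect complements}
\subsection{Proof of Theorem~\ref{thm modules}}
Fix $j$. The matchings in the proof of Lemma~\ref{lem nonzero} are the Kauffman states relative to $j$. A \emph{transposition} at a segment $k$ replaces, in a state, the two corners that start at $k$ by the two that end at $k$. It multiplies the corresponding term of $\det A_j$ by $Y_k(a)$. We use three known results.
\begin{itemize}
\item[-] Every state $S$ is reached from one minimal state by transpositions \cite{Ka}. If $h(S)_k$ of them take place at $k$, then $F_{T(j)}=\sum_S\yy^{h(S)}$ \cite[Corollary 6.8 and Theorem 6.9]{BMS1}. Note that $h(S)_j=0$.
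\item[-] A cluster variable is a Laurent polynomial in every cluster \cite{FZ1}, with positive coefficients \cite{LS}.
\item[-] No $y_k$ divides an $F$-polynomial \cite[Proposition 5.2]{FZ4}.
\end{itemize}

By Theorem~\ref{thm minors}, the polynomials $F=F'_{\sigma(j)}$ and $F_{T(j)}$ agree up to a signed monomial after substituting $\YY(a)$. Since $K$ is connected, the multiplicative relations among the $Y_k(a)$ are generated by $\prod_kY_k(a)=1$. By positivity, it follows that
\[F=\yy^{\mathbf e}\sum_S\yy^{h(S)}\,(y_1\cdots y_{2n})^{m(S)}\]
for some vector $\mathbf e$ and some integers $m(S)$. It suffices to show that $m(S)$ is constant.

Suppose that $S$ admits a transposition at $k$. For the weighting of section~\ref{sect end}, the exponent of $x_k$ in the term of $u_j$ given by $S$ is $1-2=-1$. By the separation formula, the same holds for the corresponding term of $x'_{\sigma(j)}$ with principal coefficients. This variable is a Laurent polynomial in the cluster mutated at $k$, so its coefficient of $x_k^{-1}$ is divisible by $1+\hat y_k$. Hence $F$ has a second term, given by a state $S'$, that differs from the term of $S$ by a nonzero power of $y_k$. Comparing the exponents of $y_j$ gives $m(S')=m(S)$. Then $h(S')$ and $h(S)$ differ only at $k$, so $S'$ and $S$ differ only in the corners at $k$. Thus $S'$ is the transposition of $S$ at $k$, and $m$ is constant. \qed

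\subsection{Diagrams that are not prime}
\begin{example}\label{ex nonprime}
Let $K$ be the closure of the 3-strand braid $s_1^3s_2s_2^{-1}s_2$. It has no monogons and represents the trefoil, a prime knot with $\Delta=1-t+t^2$, but it is not a prime diagram. Number the segments in the two outer strand positions by $1,2,3$ and $4,5,6$, and those in the middle by $7,\dots,12$, so that $Q$ consists of
\begin{gather*}
1\to2\to3\to1,\qquad 4\to5\to6\to4,\qquad 12\to1\to9,\qquad12\to4\to9,\\
9\to8\to7\to12,\qquad9\to10\to11\to12 .
\end{gather*}
The Alexander specialization has $y_2=y_3=-t^{\pm1}$ and $y_5=y_6=-1$.

Suppose that a seed satisfies parts (a) and (b) of Theorem~\ref{thm main}. By (b), each vertex of $Q'$ has as many incoming as outgoing arrows. Giving degree $1$ to every $x'_j$ and degree $0$ to the coefficients therefore makes all exchange relations, in all seeds, homogeneous. By (a) and the Laurent phenomenon, a cluster variable of degree $m>0$ specializes to a multiple of $\Delta^m$.

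Homogeneity in the initial seed forces $x_1,x_2,x_3$ to have a common degree $d$, and $x_4,x_5,x_6$ a common degree $d'$, while the other initial variables have degree $(d+d')/2$. So $d+d'$ is even. The initial variables specialize to $1$, so $d,d'\le0$. Mutating at $5,6$ gives a variable of degree $-d'$ with $F$-polynomial $1+y_6+y_5y_6$. It specializes to $1$, so $d'=0$. Mutating at $2,3$ gives a variable of degree $-d$ with $F$-polynomial $1+y_3+y_2y_3$. It specializes to $\Delta$, so $-d\le1$, and $d=0$ by parity. Then every cluster variable has degree $0$, a contradiction.
\end{example}

\end{document}
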